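\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\reg}{\mathrm{reg}}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Disks through Countable Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give an elementary proof of Winkelmann's theorem that every countable
subset of an irreducible complex space lies on a holomorphic disk.
\end{abstract}
\maketitle

\section{Introduction}
Winkelmann \cite{W} showed that a single holomorphic disk can pass through
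any given countable subset of an irreducible complex space. His argument
is brief, but it rests on Hironaka's resolution of singularities and on
real-analytic approximation with interpolation, which goes back to
Grauert's embedding theorem. The purpose of this note is to obtain the
theorem from textbook facts and one application of the contraction
principle.

The idea is to move a coordinate ball through the space, visiting the given
points in turn. In these moving coordinates the Cauchy--Riemann equation
becomes $\dbar u=-\frac12v(\re z,u)$, where $v$ is the velocity of the
ball. If the ball moves slowly, Picard iteration solves this equation on
an entire infinite strip.

\section{Summary}
Let $\Delta\subset\C$ be the unit disk. We prove the main theorem of
\cite{W} in its full generality:
\begin{itemize}
\item
Every countable subset of an irreducible complex space $X$ is contained in
the image of a holomorphic map $\Delta\to X$. The subset may have
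accumulation points and may meet the singular locus.
\end{itemize}
The proof uses no desingularization, no Stein theory and no approximation
theorem for holomorphic or real-analytic maps. It does not need the Riemann
mapping theorem either.

Two further results of \cite{W} then take a few lines each:
\begin{itemize}
\item
An irreducible complex space carrying a non-constant bounded holomorphic
function can be mapped holomorphically onto a dense subset of $X$.
\item
If $\dim X>0$, some infinite subset of $X$ meets every proper closed
analytic subset in a finite set.
\end{itemize}

\section{Preparations}
Complex spaces are Hausdorff and second countable. We take them to be
reduced, since a holomorphic map into the reduction of $X$ is also one into
$X$. The results are trivial for a point, so from now on $X$ is irreducible
of dimension $n\ge1$.

We need two basic facts about $X$ (see \cite{GR}, Ch.~9, and \cite{Ch},
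\S3).

\begin{fact}\label{conn}
The regular locus $X_{\reg}$ is a connected $n$-dimensional manifold, and it
is dense in $X$.
\end{fact}

\begin{fact}[Local parametrization]\label{param}
Every $s\in X$ has an open neighbourhood $V$ which can be realized as a
closed analytic subset of $P\times Q$, where $P\subset\C^n$ and
$Q\subset\C^m$ are bounded domains containing the origin, in such a way
that:
\begin{enumerate}
\item the projection $p:V\to P$ is proper and $p^{-1}(0)=\{s\}$;
\item for some holomorphic function $\delta\not\equiv0$ on $P$, the map $p$
is a locally biholomorphic covering of finite degree $d\ge1$ over
$\{\delta\ne0\}$.
\end{enumerate}
\end{fact}

Let $B$ be the closed unit ball in $\C^n$ and $B^\circ$ its interior. A
holomorphic map on $B$ is understood to be holomorphic on a neighbourhood
of $B$. Instead of $\Delta$ we work with the strip
$\Sigma=\{z\in\C:|\im z|<1\}$. The two are identified by the biholomorphic
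map
\[
\lambda:\Delta\to\Sigma,\qquad
\lambda(z)=\frac2\pi\log\frac{1+z}{1-z}.
\]
We write $\dbar=\partial/\partial\bar z$, taken in the sense of
distributions. Recall that $1/(\pi z)$ is a fundamental solution of $\dbar$,
and that a continuous function annihilated by $\dbar$ is holomorphic (Weyl's
lemma).

\begin{lemma}\label{picard}
There is an $\epsilon>0$ with the following property. Let
$v:\R\times B\to\C^n$ be continuous and satisfy
\begin{equation}\label{slow}
|v(t,w)|\le\epsilon,\qquad
|v(t,w)-v(t,\tilde w)|\le\epsilon|w-\tilde w|
\end{equation}
for all $t,w,\tilde w$.

Then there is a continuous map $u:\Sigma\to\frac12B$ which vanishes on $\Z$
and solves
\begin{equation}\label{cr}
\dbar u(z)=-\tfrac12\,v(\re z,u(z)).
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal C$ be the Banach space of bounded continuous maps
$\Sigma\to\C^n$ with the supremum norm. Put
\[
K(z)=\frac{e^{-z^2}}{\pi z},\qquad
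E(z)=\left(\frac{\sin\pi z}{\pi z}\right)^2.
\]
The kernel $K$ differs from $1/(\pi z)$ by an entire function, so it is a
fundamental solution of $\dbar$. It is integrable over $\{|\im z|<2\}$.
Hence for $g\in\mathcal C$ the convolution
\[
G(z)=\int_\Sigma K(z-\zeta)\,g(\zeta)\,dA(\zeta)\qquad(z\in\Sigma)
\]
belongs to $\mathcal C$, solves $\dbar G=g$, and has norm at most a
constant times $\|g\|$.

The entire function $E$ equals $1$ at the origin, vanishes at all other
integers, and is $O(1/(1+|z|^2))$ on $\Sigma$. Thus $\sum_{k\in\Z}|E(z-k)|$
converges locally uniformly and is bounded on $\Sigma$. Therefore
\[
(Tg)(z)=G(z)-\sum_{k\in\Z}G(k)E(z-k)
\]
defines a bounded linear operator on $\mathcal C$ with $\dbar Tg=g$ and
$Tg|_\Z=0$.

Take $\epsilon=1/\|T\|$. By \eqref{slow}, the map
$u\mapsto-\frac12T\bigl[v(\re z,u(z))\bigr]$ sends
$\{u\in\mathcal C:\|u\|\le\frac12\}$ into itself and has Lipschitz constant
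at most $\frac12$. Its fixed point is the required map.
\end{proof}

\begin{remark}
Iterating a Cauchy transform is the classical way to produce
pseudoholomorphic disks, due to Nijenhuis and Woolf \cite{NW}. The Gaussian
factor in $K$ and the interpolation series built from $E$ are standard
devices as well.
\end{remark}

\section{Patches and moves}
\begin{definition}
A {\em patch} is a holomorphic map $\phi:B\to X$ which is locally
biholomorphic at some point of $B^\circ$. Its {\em centre} is $\phi(0)$. A
patch is a {\em chart} if it maps a neighbourhood of $B$ biholomorphically
onto an open subset of $X$.
\end{definition}

The following lemma is all that we need in order to reach singular points.

\begin{lemma}\label{centre}
Every point $s\in X$ is the centre of a patch.
\end{lemma}
\begin{proof}
We use the notation of Fact~\ref{param} and write points of $\C^n$ as
$w=(w_1,w')$. Let $\ell\ge0$ be the order of $\delta$ at $0$. After a linear
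change of coordinates, the homogeneous part of $\delta$ of degree $\ell$ does
not vanish at $(1,0,\ldots,0)$. Then
\[
\delta(\tau,\tau w')=\tau^\ell e(\tau,w'),
\]
where $e$ is holomorphic near $0$ and $e(0)\neq0$. Set
\[
N=d!,\qquad b(w)=(w_1^N,\,w_1^Nw').
\]
If $D$ is a small polydisk around $0$, then $b$ maps
$D^*=D\setminus\{w_1=0\}$ locally biholomorphically into $\{\delta\ne0\}$.

A circle in the $w_1$-axis generates $\pi_1(D^*)$, and its image under $b$
is a loop in $\{\delta\ne0\}$ traversed $N$ times. The $N$-th power of any
permutation of the $d$ sheets is the identity. Hence $b$ lifts to a locally
biholomorphic map $f:D^*\to V$ with $p\circ f=b$.

Being bounded, $f$ extends to a holomorphic map $D\to\C^{n+m}$ by Riemann's
extension theorem. As $w_1\to0$ we have $b(w)\to0$. This forces $f(w)\to s$,
because $p$ is proper and $p^{-1}(0)=\{s\}$. So the extension takes its
values in $V$, and $f(0)=s$. Now put $\phi(w)=f(rw)$ with $r>0$ small.
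\end{proof}

\begin{remark}
This is the familiar monodromy argument of Puiseux and Jung, applied in one
chart of the blow-up of $0\in\C^n$.
\end{remark}

\begin{definition}
A {\em move} $(\psi,\alpha)$ consists of a holomorphic map $\psi:U\to X$ on
an open set $U\subset\C^n$ and a smooth map $\alpha:[0,1]\times B\to U$ such
that each $\alpha(t,\cdot)$ is holomorphic with everywhere invertible
derivative $D_w\alpha$. It leads from $\psi\circ\alpha(0,\cdot)$ to
$\psi\circ\alpha(1,\cdot)$. Its {\em velocity} is
\[
v=(D_w\alpha)^{-1}\partial_t\alpha:[0,1]\times B\to\C^n.
\]
Two patches are {\em equivalent} if a finite chain of moves leads from one
to the other.
\end{definition}

Moves can be run backwards, so this is an equivalence relation.

\begin{lemma}\label{equiv}
Any two patches are equivalent.
\end{lemma}
\begin{proof}
Let $\phi$ be a patch, $r>0$ and $|a|+r\le1$. Then
$\alpha(t,w)=ta+(1-t+tr)w$ takes values in $B$, and $(\phi,\alpha)$ is a move
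from $\phi$ to $w\mapsto\phi(a+rw)$. Thus every patch is equivalent to a
chart. Moreover a chart $\phi$ can be shrunk, and recentred at any point of
$\phi(B^\circ)$, within its class.

Next let $\phi$ and $\tilde\phi$ be charts with the same centre. Near $0$
write
\[
\phi^{-1}\circ\tilde\phi(w)=Lw+R(w),\qquad L\in GL_n(\C),\quad R(w)=O(|w|^2).
\]
Choose a smooth path $L_t$ in $GL_n(\C)$ from $L_0=L$ to the identity $L_1$,
and put $\beta_t(w)=L_tw+(1-t)R(w)$. Then $\beta_t(0)=0$ and
$D\beta_t(0)=L_t$. By compactness of $[0,1]$ there is an $r\in(0,1)$ such that
every $\beta_t$ maps $rB$ into $B$ with invertible derivative. With
$\alpha(t,w)=\beta_t(rw)$, the move $(\phi,\alpha)$ leads from
$\tilde\phi(r\,\cdot)$ to $\phi(r\,\cdot)$. Hence $\phi$ and $\tilde\phi$ are
equivalent.

Finally, for each class take the union of the sets $\phi(B^\circ)$ over all
charts $\phi$ in the class. These unions are open and non-empty, and they
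cover $X_{\reg}$. By the above they are pairwise disjoint. Since $X_{\reg}$ is
connected, there is only one class.
\end{proof}

\section{Maps: Disks through prescribed points}
\subsection{The construction}
\begin{proposition}\label{strip}
Let $\phi_1,\phi_2,\ldots$ be patches.

Then there are a holomorphic map $F:\Sigma\to X$ and integers
$t_1<t_2<\cdots$ such that $F(t_j)=\phi_j(0)$ and $F(t_j+iy)\in\phi_j(B)$ for
all $j$ and all $y\in(-1,1)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{equiv} we can join each $\phi_j$ to $\phi_{j+1}$ by a non-empty
finite chain of moves. List all these moves in order as $(\psi_k,\alpha_k)$,
$k\ge0$. After reparametrizing $[0,1]$, we may assume that each $\alpha_k$ is
independent of $t$ near both endpoints.

The velocity of a move is smooth on the compact convex set $[0,1]\times B$,
hence bounded and Lipschitz. Running the move over a time interval of length
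$M$ divides its velocity by $M$. We can therefore choose integers
$0=a_0<a_1<\cdots$ such that the $k$-th move, rescaled to run over
$[a_k,a_{k+1}]$, has a velocity $v_k$ satisfying \eqref{slow}. Keeping the name
$\alpha_k$ for the rescaled map, define
\[
\Phi(t,w)=\psi_k(\alpha_k(t,w)),\qquad v(t,w)=v_k(t,w)
\qquad(a_k\le t\le a_{k+1}).
\]
For $t\le0$ put $\Phi(t,\cdot)=\phi_1$ and $v=0$. Near each $a_k$ the map
$\Phi$ is independent of $t$ and $v$ vanishes. In particular $v$ is continuous
on $\R\times B$. Among the $a_k$ there are integers $t_1<t_2<\cdots$ with
$\Phi(t_j,\cdot)=\phi_j$.

Let $u$ be given by Lemma~\ref{picard}, and set
\[
F(z)=\Phi(\re z,u(z)).
\]
Then $F(t_j+iy)=\phi_j(u(t_j+iy))$ and $u(t_j)=0$, so it only remains to
check that $F$ is holomorphic.

For $\re z<0$, and near the lines $\re z=a_k$, we have $v=0$. There $u$ is
holomorphic, and $F$ is the composition of $u$ with a fixed holomorphic map.
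For $a_k<\re z<a_{k+1}$ we have $F=\psi_k\circ g$ with
$g(z)=\alpha_k(\re z,u(z))$. Since $\alpha_k$ is holomorphic in $w$, the chain
rule and \eqref{cr} give
\[
\dbar g=\tfrac12\,\partial_t\alpha_k+D_w\alpha_k\cdot\dbar u
=D_w\alpha_k\cdot\bigl(\tfrac12v+\dbar u\bigr)=0.
\]
(To justify the first equality, apply it to mollifications $u_\eta$ of $u$.
As $u$ and $\dbar u$ are continuous, $u_\eta\to u$ and
$\dbar u_\eta\to\dbar u$ locally uniformly.) Thus $g$ is holomorphic, and so
is $F$.
\end{proof}

\begin{theorem}[Winkelmann]\label{main}
For every countable subset $S$ of an irreducible complex space $X$, some
holomorphic map $\Delta\to X$ contains $S$ in its image.
\end{theorem}
\begin{proof}
Choose a sequence $s_1,s_2,\ldots$ in $X$ which includes all points of $S$.
By Lemma~\ref{centre} each $s_j$ is the centre of a patch $\phi_j$. With $F$
as in Proposition~\ref{strip}, the map $F\circ\lambda$ passes through every
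$s_j$.
\end{proof}

\begin{remark}
For manifolds there is a second proof, by Forstneri\v c and Winkelmann
\cite{FW}, which was extended in \cite{Ku} and in \cite{AF}, \S10. It attaches
one arc at a time, applies a Mergelyan theorem for manifold-valued maps at
each step, and passes to a limit. It also shows that the disk can be chosen
close to a given one. We do not obtain this refinement, which fails for some
singular spaces \cite{FW}. Another related result is the theorem of
Forn\ae ss and Stout \cite{FS} that every connected complex manifold is a
holomorphic image of a ball.
\end{remark}

\begin{remark}
The closest antecedents of the method are the corrections of almost
holomorphic maps to holomorphic ones by Rosay \cite{R}, Chakrabarti \cite{C}
and Kuzman \cite{Kz}. What makes the present argument short is the choice of
moving coordinates which are holomorphic in $w$. The right-hand side of
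\eqref{cr} then contains no derivative of $u$, so the supremum norm suffices.
Also, $\epsilon$ depends on the strip alone, so all points of $S$ are handled
at once.
\end{remark}

\subsection{Other source spaces}
\begin{corollary}\label{dense}
If an irreducible complex space $Y$ carries a non-constant bounded holomorphic
function $h$, then some holomorphic map $Y\to X$ has dense image.
\end{corollary}
\begin{proof}
Multiplying $h$ by a constant, we arrange that $\sup|h|=1$ and
$1\in\overline{h(Y)}$. By the maximum principle $h(Y)\subset\Delta$. The
function $\re(\lambda\circ h)$ is unbounded above on the connected space $Y$,
so it takes all sufficiently large real values.

Choose charts $\phi_j$ such that every non-empty open subset of $X$ contains
$\phi_j(B)$ for infinitely many $j$. This is possible because $X$ is second
countable and $X_{\reg}$ is dense. With $F$ as in Proposition~\ref{strip}, the
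image of $F\circ\lambda\circ h$ meets $\phi_j(B)$ for all large $j$. Hence it
is dense.
\end{proof}

\begin{remark}
The proof in \cite{W} uses Ahlfors maps at this point.
\end{remark}

\section{Non-degenerate sets}
\begin{corollary}
If $\dim X>0$, then $X$ contains an infinite set $\Gamma$ which has only
finitely many points in each closed analytic subset $Z\subsetneq X$.
\end{corollary}
\begin{proof}
By Corollary~\ref{dense} there is a holomorphic map $f:\Delta\to X$ with dense
image. For $Z$ as in the statement, $f^{-1}(Z)$ is a proper closed analytic
subset of $\Delta$. It is therefore discrete, and contains only finitely many
of the points $1/2,1/3,\ldots$. So $\Gamma=\{f(1/k):k\ge2\}$ meets $Z$ in a
finite set. Taking single points for $Z$ shows that $\Gamma$ is infinite.
\end{proof}

\end{document}
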